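\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.3in,right=1.3in]{geometry}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\D{\mathbb D}
\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cL{\mathcal L}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cP{\mathcal P}
\def\d{\partial}\def\eps{\varepsilon}\def\wt{\widetilde}
\def\Id{{\rm Id}}
\renewcommand\div{{\rm div}\,}
\newcommand\curl{{\rm curl}\,}
\newcommand\tr{{\rm tr}\,}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz solutions for 2D inhomogeneous flows]
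{The exact class of data generating Lipschitz solutions for 2D inhomogeneous viscous flows with rough density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite energy solutions of the two-dimensional inhomogeneous Navier-Stokes equations, the density being any measurable function lying between two positive constants. We prove that, along particle paths, the velocity gradient differs from that of the linear Stokes flow with frozen density by a remainder which is controlled in $L^1(\R_+;L^\infty)$ by the energy alone. This gives necessary and sufficient conditions on the data for the velocity to be $L^1$-in-time Lipschitz, and for the flow to be $C^1$.

For every density, the resulting class is strictly larger than that of Danchin's well-posedness theorem. It contains the Lorentz space $L^{2,1}$, a case left open by Danchin. For a generic density, it does not contain $\dot B^0_{2,1}$. There is no smallness condition, and the domain may be the plane, the torus or a bounded $C^2$ domain.
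\end{abstract}
\keywords{Inhomogeneous Navier-Stokes equations, rough density, critical regularity, Lipschitz bound, Lorentz spaces}
\subjclass[2020]{35Q30, 76D03, 76D05}
\maketitle

\section*{Introduction}

The density $\rho$, the velocity $u$ and the pressure $P$ of an inhomogeneous incompressible fluid with unit viscosity, filling a two-dimensional domain $\Omega$, obey
$$\left\{\begin{aligned}
&\rho_t+\div(\rho u)=0,\\
&(\rho u)_t+\div(\rho u\otimes u)-\Delta u+\nabla P=0,\\
&\div u=0,\qquad u|_{\d\Omega}=0,\qquad(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.\leqno(INS)$$
We are interested in velocities $u_0\in L^2$, a space which is critical for the scaling of the system, and in densities subject only to
\begin{equation}\label{eq:rho}
0<\rho_*\le\rho_0\le\rho^*<\infty .
\end{equation}
Global weak solutions have long been known to exist for such data, see \cite{Lions}. In order to follow the interfaces between different fluids, one would like to have in addition
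\begin{equation}\label{eq:Lip}
\nabla u\in L^1(\R_+;L^\infty).
\end{equation}
For the heat equation in the plane, \eqref{eq:Lip} holds exactly when $u_0$ lies in the Besov space $\dot B^{-1}_{\infty,1}$ (see \cite[Chap. 2]{BCD}), and this space does not contain $L^2$.

\smallbreak
Several sufficient conditions for \eqref{eq:Lip} are known for (INS). Subcritical velocities were treated in \cite{PZZ,DM}. At the critical level, H. Abidi and G. Gui \cite{AG} took $u_0\in\dot B^0_{2,1}$ with a density in a critical Besov space of continuous functions. R. Danchin and S. Wang \cite{DW} took $u_0\in\dot B^{-1+2/m}_{m,1}$, $1<m<2$, with a nearly constant density. The reference result under the sole assumption \eqref{eq:rho} is due to R. Danchin \cite[Theorem 1.3]{D}. For $0<\alpha<1$, he introduced the space $\wt B^{0,\alpha}_{\rho_0,1}$ of sums $\sum_{j\in\Z}z_j$ of divergence free fields such that
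\begin{equation}\label{eq:atoms}
\sum_{j\in\Z}\bigl(2^{-j/2}\|z_j\|_{\dot H^\alpha}+2^{j/2}\|\cP(\rho_0z_j)\|_{\dot H^{-\alpha}}\bigr)<\infty ,
\end{equation}
where $\cP$ is the Leray projector. He proved that every $u_0$ in this space generates a unique global solution, that $\nabla u\in L^1(\R_+;\cC_b\cap\dot H^1)$, and that the initial regularity persists. The space reduces to $\dot B^0_{2,1}$ when $\rho_0$ is constant.

It has since been understood that uniqueness does not require \eqref{eq:Lip}. It was obtained for all $u_0\in L^2(\R^2)$ by T. Hao, F. Shao, D. Wei and Z. Zhang \cite{HSWZ}, in the whole Leray-Hopf class by S. \v Skondri\'c \cite{S}, and in bounded domains by H. Wang \cite{W}. For general $L^2$ data, A. Violini \cite{V} showed that the flow is H\"older continuous with any exponent less than one, as J.-Y. Chemin and N. Lerner \cite{CL} had done for constant density. For a Lipschitz patch surrounded by vacuum, \eqref{eq:Lip} was proved in \cite{SV} when $u_0\in\dot B^0_{2,1}$.

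\smallbreak
These works do not determine the data for which \eqref{eq:Lip} holds. In particular, \cite{D} leaves open whether one may take $u_0$ in the Lorentz space $L^{2,1}$, whether $\dot B^0_{2,1}$ is admissible for all densities, and whether $\wt B^{0,\alpha}_{\rho_0,1}$ depends on $\alpha$. Our goal is to give a \emph{necessary and sufficient} condition for \eqref{eq:Lip}, for all densities satisfying \eqref{eq:rho} and all finite energy velocities, and to answer these three questions.

The results are stated in Section \ref{s:results}. Section \ref{s:linear} contains two linear estimates. In Section \ref{s:compare}, we compare (INS) with a linear autonomous system and deduce our criteria. The class of admissible data is studied in Section \ref{s:data}. Classical inequalities and the proof of uniqueness are recalled in the Appendix.

\medbreak\noindent{\bf Notation:} The domain $\Omega$ is $\R^2$, a torus $\T^2$ or a bounded $C^2$ domain. Boundary conditions are to be ignored in the first two cases. We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$, $\cC_b$ for the bounded continuous functions, and $L^2_\sigma$ for the divergence free $L^2$ fields tangent to the boundary. We set $V:=L^2_\sigma\cap H^1_0$, with the $H^1$ norm. The Jacobian matrix is $(Dv)_{ik}=\d_kv_i$, and repeated indices are summed. Constants denoted by $C$, or hidden in $\lesssim$ and $\simeq$, depend only on $\Omega,\rho_*,\rho^*$ and on the exponents involved. Constants denoted by $C_0$ may also depend on an upper bound for $\|u_0\|_2$.

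\section{Results and strategy}\label{s:results}

Let $\dot u:=u_t+u\cdot\nabla u$. Borrowing the terminology of \cite{SV}, we call \emph{immediately strong} a global weak solution of (INS) that satisfies $\rho_*\le\rho\le\rho^*$, the energy inequality
$$\|\sqrt\rho\,u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,d\tau\le\|\sqrt{\rho_0}\,u_0\|_2^2,$$
and
\begin{multline}\label{eq:E}
\cE:=\sup_{t>0}\bigl(\|u\|_2^2+t\|\nabla u\|_2^2+t^2\|(u_t,\dot u,\nabla^2u)\|_2^2\bigr)\\
+\int_0^\infty\bigl(\|\nabla u\|_2^2+t\|\dot u\|_2^2+t^2\|(\nabla u_t,\nabla\dot u)\|_2^2\bigr)dt<\infty .
\end{multline}
In the torus, we assume that $\int\rho_0u_0\,dx=0$, so that $\int\rho u\,dx=0$ for all time. This is achieved by a Galilean transformation, which subtracts a constant from $u_0$.

We shall use the following result of \cite[Theorem 1.1 and Section 2]{D}: \emph{if $\rho_0$ satisfies \eqref{eq:rho} and $u_0\in L^2_\sigma$, then there exists an immediately strong solution, and $\cE\le C_0\|u_0\|_2^2$.} It belongs to $\cC(\R_+;L^2)$, satisfies the energy equality, and is unique by the argument of \cite{HSWZ} (see the Appendix). We call it \emph{the} solution of (INS). It has a flow $(X_t)_{t\ge0}$ of measure preserving homeomorphisms (see Subsection \ref{ss:flow}).

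\smallbreak
Given a measurable function $a=a(x)$ with $\rho_*\le a\le\rho^*$ and $z\in L^2_\sigma$, we denote by $S_a(t)z$ the finite energy solution of the linear system
\begin{equation}\label{eq:frozen}
aU_t-\Delta U+\nabla Q=0,\qquad\div U=0,\qquad U|_{\d\Omega}=0,\qquad U|_{t=0}=z.
\end{equation}
Our first result holds for all finite energy data, even though the two terms of the difference below need not be in $L^1(\R_+;L^\infty)$.

\begin{theorem}\label{thm:1}
Let $\rho_0$ satisfy \eqref{eq:rho}, let $u_0\in L^2_\sigma$ and set $U(t):=S_{\rho_0}(t)u_0$. Then the solution of (INS) satisfies
\begin{equation}\label{eq:main}
\int_0^\infty\bigl\|(\nabla u)(t)\circ X_t-\nabla U(t)\bigr\|_\infty\,dt\le C\cE\le C_0\|u_0\|_2^2 .
\end{equation}
\end{theorem}

This leads to the following density dependent version of $L^2\cap\dot B^{-1}_{\infty,1}$.

\begin{definition}
We denote by $\cL_a$ the space of those $z\in L^2_\sigma$ for which
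$$[z]_a:=\int_0^\infty\|\nabla S_a(t)z\|_\infty\,dt<\infty .$$
\end{definition}

Here is our main statement.

\begin{theorem}\label{thm:2}
Let $\rho_0$ satisfy \eqref{eq:rho} and $u_0\in L^2_\sigma$. The unique global solution of (INS) satisfies \eqref{eq:Lip} if and only if $u_0\in\cL_{\rho_0}$. In that case $\nabla u\in L^1(\R_+;\cC_b)$, the maps $X_t$ are $C^1$ diffeomorphisms with uniformly bounded derivatives, and
$$\Bigl|\int_0^\infty\|\nabla u\|_\infty\,dt-[u_0]_{\rho_0}\Bigr|\le C_0\|u_0\|_2^2 .$$
Furthermore, for all $t\ge0$, we have $u(t)\in\cL_{\rho(t)}$ and
\begin{equation}\label{eq:prop}
[u(t)]_{\rho(t)}\le[u_0]_{\rho_0}+C_0\|u_0\|_2^2 .
\end{equation}
\end{theorem}

The regularity of the flow itself is also decided by the linear system.

\begin{theorem}\label{thm:flow}
In the setting of Theorem \ref{thm:1}, define the matrix $\Phi(t,x)$ for $t>0$ by
$$\d_t\Phi(t,x)=DU(t,x)\,\Phi(t,x),\qquad\Phi(1,x)=\Id .$$
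Let $I$ be $(0,1]$ or $(0,\infty)$. The maps $(X_t)_{t\in I}$ are uniformly bi-Lipschitz if and only if $\Phi$ is bounded on $I\times\Omega$. Moreover, $DX\in\cC([0,1];\cC_b)$ if and only if $\Phi(t,\cdot)$ converges uniformly as $t\to0$.
\end{theorem}

Our last theorem compares $\cL_a$ with explicit spaces.

\begin{theorem}\label{thm:3}
Let $\rho_*\le a\le\rho^*$.
\begin{enumerate}
\item We have $L^{2,1}\cap L^2_\sigma\subset\cL_a$, with $[z]_a\le C\|z\|_{L^{2,1}}$.
\item The space $\wt B^{0,\alpha}_{a,1}$ does not depend on $\alpha\in(0,1)$, and it is a proper subspace of $\cL_a$. The solution of (INS) satisfies $\nabla^2u\in L^1(\R_+;L^2)$ if and only if $u_0\in\wt B^{0,\alpha}_{\rho_0,1}$.
\item Let $\Omega=\R^2$. Denote by $a_B$ the mean of $a$ on $B$, and by $\omega(r)$ the supremum of $|B|^{-1/2}\|a-a_B\|_{L^2(B)}$ over all discs $B$ of radius $r$. If $\sum_{j\in\Z}\omega(2^j)<\infty$, then
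$$\cL_a=L^2_\sigma\cap\dot B^{-1}_{\infty,1}.$$
This applies whenever $a$ belongs to some $\dot B^{2/m}_{m,1}$ with $m<\infty$, up to a constant.
\item There is a dense $G_\delta$ subset of $\{a\in\cC_b(\Omega):\inf a>0\}$ such that, for each $a$ in this subset, some compactly supported divergence free field of $\dot B^0_{2,1}$ does not belong to $\cL_a$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (1), a $C^1$ interface across which the density has an arbitrarily large jump stays $C^1$ for all time as soon as $u_0\in L^{2,1}$. No regularity of $u_0$ is needed. In a bounded domain or in the torus, this covers $u_0\in L^m$ for every $m>2$. The second Lorentz index cannot be increased, see Remark \ref{r:sharp}.
\end{remark}

\begin{remark}
By (2), the hypothesis of \cite{D} is exactly the one for the bound of $\nabla u$ in $L^1(\R_+;\dot H^1)$, which therefore does not extend to $\cL_{\rho_0}$. For no density is that hypothesis necessary for \eqref{eq:Lip}. By (3), for the densities of \cite{AG}, Property \eqref{eq:Lip} holds for the same finite energy data as for the heat equation. By (4), this is false for general densities, even continuous and arbitrarily close to $1$. Our proofs use $\rho_*>0$, and we make no claim about vacuum.
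\end{remark}

Let us explain the proof of Theorem \ref{thm:1}. The energy controls the scaling invariant norms of $u(t)$ in $L^2(dt/t)$, whereas \eqref{eq:Lip} is a bound in $L^1(dt/t)$. Quadratic terms should thus be harmless. For constant density, gains of this kind for the Duhamel term are classical, see \cite{CP}. For a rough density, the difficulty is that $(\rho(t)-\rho_0)u_t$ cannot be treated as a quadratic source term, because $\rho(t)-\rho_0$ is not small in $L^\infty$.

We avoid this term by joining $U(T)$ to $u(T)$ through the path
$$W(s):=S_{\rho(s)}(T-s)\,u(s),\qquad0<s<T,$$
as in the theory of nonautonomous evolution equations \cite{KT}. Its derivative is quadratic in $u$. It contains $\rho_t=-\div(\rho u)$, so that $\nabla\d_sW$ is no better than $\nabla^2W$, for which no $L^\infty$ estimate is available. The key point is that the rough part cancels out in the \emph{convective} derivative of $\nabla W$. This is why the flow appears in \eqref{eq:main}.

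\section{The Stokes system with a rough density}\label{s:linear}

\subsection{Resolvent and semigroup estimates}

Fix $a$ with $\rho_*\le a\le\rho^*$, and endow $L^2$ with the scalar product of $L^2(a\,dx)$. Let $\Pi_a$ be the orthogonal projector onto $L^2_\sigma$, and $L_a$ the nonnegative self-adjoint operator on $L^2_\sigma$ defined by the form $\|\nabla v\|_2^2$ on $V$. By \eqref{eq:stokes}, its domain is $V\cap H^2$ and
\begin{equation}\label{eq:domain}
\|L_a^{1/2}v\|_2\simeq\|\nabla v\|_2,\qquad\|L_av\|_2\simeq\|\nabla^2v\|_2 .
\end{equation}
This operator was used for (INS), with more regular densities, by H. Xu \cite{Xu}. We extend $S_a$ to $L^2$ and introduce the resolvent by setting
$$S_a(t):=e^{-tL_a}\Pi_a\andf R_a(\lambda):=\lambda(\lambda+L_a)^{-1}\Pi_a .$$
Thus $v=R_a(\lambda)f$ is the solution in $V$ of $\lambda a(v-f)-\Delta v+\nabla q=0$.

For $\vartheta\in(\pi/2,\pi)$, let $\Gamma_t$ be the boundary of $\{|\lambda|>1/t,\ |\arg\lambda|<\vartheta\}$, oriented upwards, and put
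$$\langle F\rangle_t:=\frac1{2i\pi}\int_{\Gamma_t}e^{\lambda t}F(\lambda)\,\frac{d\lambda}\lambda\cdotp$$
Then $S_a(t)=\langle R_a\rangle_t$, $\langle\lambda\rangle_t=0$ and, for all $N\ge0$,
\begin{equation}\label{eq:contour}
\int_{\Gamma_t}|e^{\lambda t}|\,|\lambda t|^N\,\frac{|d\lambda|}{|\lambda|}\le C_{N,\vartheta}.
\end{equation}

\begin{lemma}\label{l:res}
There exist $p\in(2,5/2]$ and $\vartheta\in(\pi/2,3\pi/4]$, depending only on $\Omega,\rho_*,\rho^*$, such that for all $m\in[p',p]$ and $f\in L^2\cap L^m$, the inequality
\begin{equation}\label{eq:res}
\|v\|_m+\ell\|\nabla v\|_m+\ell^2\|\nabla^2v\|_m\lesssim\|f\|_m
\end{equation}
holds for $v=R_a(\lambda)f$ with $|\arg\lambda|\le\vartheta$ and $\ell=|\lambda|^{-1/2}$, and for $v=S_a(t)f$ with $\ell=\sqrt t$. Moreover,
\begin{equation}\label{eq:grad}
\|\nabla S_a(t)f\|_\infty\lesssim t^{-\frac12-\frac1m}\|f\|_m .
\end{equation}
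\end{lemma}

\begin{proof}
We use the perturbation argument of N. Meyers \cite{Meyers}. With $b:=a/\rho^*$, the field $v=R_a(\lambda)f$ satisfies
$$v=R_{\rho^*}(\lambda)\bigl(bf+(1-b)v\bigr)\andf0\le1-b\le\delta:=1-\rho_*/\rho^* .$$
Choose $\vartheta$ with $\sin\vartheta>\delta$. By the spectral theorem, the norm of $R_{\rho^*}(\lambda)$ on $L^2$ is at most $1/\sin\vartheta$. Its norms on $L^4$ and $L^{4/3}$ are uniformly bounded, by \eqref{eq:resconst}. By the Riesz-Thorin theorem, if $p$ is close enough to $2$, then $\delta\|R_{\rho^*}(\lambda)\|_{L^m\to L^m}$ is bounded by a constant less than $1$ for $m\in[p',p]$. The Neumann series for $v$ thus converges in $L^2\cap L^m$, and $\|v\|_m\lesssim\|f\|_m$. The derivatives are estimated by \eqref{eq:stokes} and \eqref{eq:GN3}. The case of $S_a(t)$ follows from \eqref{eq:contour}.

For $m=p$, Inequality \eqref{eq:grad} stems from \eqref{eq:res} and \eqref{eq:GN1}. For the other values of $m$, write $S_a(t)=S_a(t/2)^2$ and note that, for the same reasons, $\|S_a(t/2)f\|_p\lesssim t^{1/p-1/m}\|f\|_m$. In the torus, one first subtracts a constant from $f$ so that $\int af\,dx=0$, which does not change $\nabla S_a(t)f$.
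\end{proof}

From now on, $p$ and $\vartheta$ are those of Lemma \ref{l:res}.

\subsection{A commutator estimate}

The next lemma expresses the cancellation announced above. It is akin to Calder\'on's commutator estimate \cite{Cal}, but the proof is elementary and allows for a boundary.

\begin{lemma}\label{l:comm}
Let $u\in V\cap W^{2,p}$, $F\in L^2\cap L^{2p}$ and $g\in L^2\cap L^p$. Assume that $W,Y\in V$ satisfy
$$\Delta W-\nabla q=F\andf-\Delta Y+\nabla q'=g+\d_j(u_jF).$$
Then $Z:=DY+u\cdot\nabla DW$ satisfies
$$\|\nabla Z\|_p\lesssim\|g\|_p+\|\nabla u\|_{2p}\|F\|_{2p}.$$
\end{lemma}

\begin{proof}
Set $\Lambda:=\|\nabla u\|_{2p}\|F\|_{2p}$. The field $u$ is bounded and Lipschitz, and \eqref{eq:stokes} gives $W\in H^2$ and $\|(\nabla^2W,\nabla q)\|_{2p}\lesssim\|F\|_{2p}$. We let $\div$ and $\curl$ act on the rows of matrices. As $\div u=0$, we have in the sense of distributions
$$\div(u\cdot\nabla DW)=\d_ku_j\,\d_j\d_kW+\d_j(u_jF)+\nabla(u\cdot\nabla q)-\d_jq\,\nabla u_j .$$
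Hence the term $\d_j(u_jF)$ disappears from the equation for $Z$:
\begin{equation}\label{eq:Z}
-\div Z+\nabla(q'+u\cdot\nabla q)=g+G,\qquad\tr Z=0,
\end{equation}
where $G:=\d_jq\,\nabla u_j-\d_ku_j\,\d_j\d_kW$ satisfies $\|G\|_p\lesssim\Lambda$.

Next, $Z=D(Y+u\cdot\nabla W)-M$ with $M_{ik}:=\d_jW_i\,\d_ku_j$. No second derivative of $u$ occurs in
$$(\curl M)_i=\d_1\d_jW_i\,\d_2u_j-\d_2\d_jW_i\,\d_1u_j,$$
and so $\|\curl M\|_p\lesssim\Lambda$. We claim that
\begin{equation}\label{eq:dec}
M=D\phi+B\with\nabla\phi\in L^2,\quad\phi|_{\d\Omega}=0,\quad\|\nabla B\|_p\lesssim\Lambda .
\end{equation}
In $\R^2$ or $\T^2$, this is the Helmholtz decomposition of the rows of $M$.

If $\Omega$ is a bounded domain, extend $u$ by zero, and extend $\nabla W$ (which has mean zero) to an element of $W^{1,2p}(\R^2)$ with norm $\lesssim\|F\|_{2p}$. Then $M$ vanishes outside $\Omega$, and both $M$ and $\curl M$ have norm $\lesssim\Lambda$ in $L^p(\R^2)$. The Helmholtz decomposition in the plane gives $M=D\phi^0+B^0$ with $\|D\phi^0\|_{L^p}+\|B^0\|_{W^{1,p}}\lesssim\Lambda$. Take a disc $O\supset\overline\Omega$, and choose $\phi^0$ with mean zero on $O$. Since $D\phi^0=-B^0$ on $O\setminus\overline\Omega$, the restriction of $\phi^0$ to that set has an extension $\psi$ with $\|\psi\|_{W^{2,p}(O)}\lesssim\Lambda$. Then $\phi:=\phi^0-\psi$ and $B:=B^0+D\psi$ satisfy \eqref{eq:dec}.

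Finally, $\zeta:=Y+u\cdot\nabla W-\phi$ vanishes on $\d\Omega$, its gradient is in $L^2$, and $Z=D\zeta-B$. So \eqref{eq:Z} reads
$$-\Delta\zeta+\nabla(q'+u\cdot\nabla q)=g+G-\div B,\qquad\div\zeta=\tr B,$$
and \eqref{eq:stokes} yields $\|\nabla^2\zeta\|_p\lesssim\|g\|_p+\Lambda$.
\end{proof}

\section{Comparison with the linear flow}\label{s:compare}

In this section, $(\rho,u)$ is any immediately strong solution.

\subsection{A square integrable envelope, and the flow}\label{ss:flow}

Let
$$\eps(s):=s^{\frac12-\frac1p}\|u(s)\|_p+s^{\frac32-\frac1p}\|\dot u(s)\|_p .$$
By \eqref{eq:GN1}, the second term is $\lesssim s\|\dot u\|_2+s^{3/2}\|\nabla\dot u\|_2$. For the first one, observe that $|\frac d{ds}\|u\|_p|\le\|\dot u\|_p$ because $\div u=0$, and that $\|u(s)\|_p\to0$ as $s\to\infty$ by \eqref{eq:E} and \eqref{eq:GN1}. Hence $\|u(s)\|_p\le\int_s^\infty\|\dot u\|_p\,d\tau$. As $p>2$, Hardy's inequality gives
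\begin{equation}\label{eq:eps}
\int_0^\infty\eps(s)^2\,\frac{ds}s\lesssim\cE .
\end{equation}
Since $\Delta u-\nabla P=\rho\dot u$, we have $\|\nabla^2u\|_p\lesssim\|\dot u\|_p$. Therefore $\nabla u(s)\in\cC_b$ for a.e. $s$ and, by \eqref{eq:GN3} and \eqref{eq:GN1},
\begin{equation}\label{eq:ur}
\|u(s)\|_r+\sqrt s\,\|\nabla u(s)\|_r\lesssim\eps(s)\,s^{\frac1r-\frac12},\qquad p\le r\le\infty .
\end{equation}

In particular, the flow $X_{t,s}$ of $u$ between two positive times $s$ and $t$ is a measure preserving $C^1$ diffeomorphism. By the Cauchy-Schwarz inequality,
$$\int_0^s\|u\|_\infty\,d\tau\lesssim\sqrt{\cE s}\andf\int_s^t\|\nabla u\|_\infty\,d\tau\lesssim\sqrt{\cE\log(t/s)}.$$
As in \cite{HSWZ,V}, this implies that
\begin{equation}\label{eq:flow}
{\rm Lip}(X_{t,s})\le C_\cE\,(t/s)^{1/4},\qquad0<s\le t .
\end{equation}
So for $0<s'<s\le t$,
$$\|X_{t,s}-X_{t,s'}\|_\infty\le C_\cE(ts)^{1/4}\andf\|X_{s,t}-X_{s',t}\|_\infty\le C_\cE\sqrt s .$$
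Thus $X_{t,s}$ and its inverse converge uniformly as $s\to0$. The limit $X_t$ is a measure preserving homeomorphism with $X_t=X_{t,s}\circ X_s$ and $\|X_t-\Id\|_\infty\le C_\cE\sqrt t$. The same bounds show that $t\mapsto X_t(x)$ is the only trajectory starting from $x$.

\subsection{The proof of Theorem \ref{thm:1}}

Since $2<p<3$, the function
$$\kappa(\tau):=\min\bigl(\tau^{-\frac12-\frac1p},\tau^{-\frac12-\frac3{2p}}\bigr)$$
is integrable on $\R_+$.

\begin{proposition}\label{p:main}
For all $T>0$, we have
\begin{align}
\|Du(T)\circ X_T-DU(T)\|_\infty&\lesssim\int_0^T\kappa\Bigl(\frac{T-s}s\Bigr)\frac{\eps(s)^2}{s^2}\,ds,\label{eq:p1}\\
\|\nabla(u-U)(T)\|_2&\lesssim\int_0^T\frac{\eps(s)^2}{\sqrt{sT(T-s)}}\,ds.\label{eq:p2}
\end{align}
\end{proposition}

Integrating \eqref{eq:p1} with respect to $T$, then using Fubini's theorem and \eqref{eq:eps}, gives Theorem \ref{thm:1}. Likewise, as $\int_0^\infty h^{-1/2}(s+h)^{-1}dh=\pi s^{-1/2}$, Inequality \eqref{eq:p2} gives
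\begin{equation}\label{eq:L2comp}
\int_0^\infty t^{-1/2}\|\nabla(u-U)(t)\|_2\,dt\lesssim\cE .
\end{equation}

To prove the proposition, we fix $T$ and set, for $0<s<T$ and $|\arg\lambda|\le\vartheta$,
$$h:=T-s,\qquad w:=R_{\rho(s)}(\lambda)u(s),\qquad k:=\lambda(w-u(s)),$$
$$W:=\langle w\rangle_h=S_{\rho(s)}(h)u(s),\qquad K:=\langle k\rangle_h=\langle\lambda w\rangle_h=-L_{\rho(s)}W .$$
Note that $\Delta W-\nabla q=\rho K$ for some $q$. Subtracting the momentum equation from the equation for $w$ and multiplying by $\lambda$, we also find that
\begin{equation}\label{eq:k}
k=R_{\rho(s)}(\lambda)\dot u(s).
\end{equation}

\subsubsection{Differentiating the path}
Let $\cM(s):V\to V'$ be the multiplication by $\rho(s)$. By the mass equation and density, we have for all $v,\varphi\in V$,
\begin{equation}\label{eq:mass}
\int_\Omega\rho(s)v\cdot\varphi\,dx=\int_\Omega\rho_0v\cdot\varphi\,dx+\int_0^s\!\!\int_\Omega\rho u\cdot\nabla(v\cdot\varphi)\,dx\,d\tau .
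\end{equation}
Now $\|\nabla(v\cdot\varphi)\|_{4/3}\lesssim\|v\|_V\|\varphi\|_V$, and $\rho u\in L^4(\R_+\times\Omega)$ by Ladyzhenskaya's inequality. Hence $\cM$ is of class $W^{1,4}$ on $[0,T]$ for the operator norm. Next, we have
\begin{equation}\label{eq:coer}
\Bigl|\lambda\int_\Omega\rho|v|^2dx+\|\nabla v\|_2^2\Bigr|\gtrsim|\lambda|\,\|v\|_2^2+\|\nabla v\|_2^2 .
\end{equation}
So $\lambda\cM(s)-\Delta:V\to V'$ has an inverse with norm $\lesssim1+|\lambda|^{-1}$, and
\begin{equation}\label{eq:w}
w=\lambda(\lambda\cM(s)-\Delta)^{-1}\cM(s)u(s).
\end{equation}
As $u\in H^1_{loc}((0,\infty);V)$, we deduce that $w\in H^1_{loc}((0,T);V)$, with holomorphic dependence on $\lambda$ and polynomial growth as $|\lambda|\to\infty$. We may thus represent $W$ by means of a fixed contour, differentiate under the integral sign, and move the contour back to $\Gamma_h$. This gives $W\in H^1_{loc}((0,T);V)$ and
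$$\d_sW=\langle\d_sw-\lambda w\rangle_h=\langle y\rangle_h\with y:=\d_sw-k .$$
Differentiating the equation for $w$ and using \eqref{eq:mass}, we get for all $\varphi\in V$,
$$\lambda\int_\Omega\rho(\d_sw-\d_su)\cdot\varphi\,dx+\int_\Omega\rho u\cdot\nabla(k\cdot\varphi)\,dx+\int_\Omega\nabla\d_sw:\nabla\varphi\,dx=0 .$$
Subtract the equation expressing \eqref{eq:k}, and use $\lambda u+k=\lambda w$. The result is
$$\lambda\rho(y+u\cdot\nabla w)-\Delta y+\nabla q'=\d_j(u_j\rho k).$$
Accordingly $y=y^1+y^2$, where $y^1,y^2\in V$ are defined by
\begin{equation}\label{eq:y}
y^1:=-R_{\rho(s)}(\lambda)(u\cdot\nabla w)\andf\lambda\rho y^2-\Delta y^2+\nabla q''=\d_j(u_j\rho k).
\end{equation}

\subsubsection{Estimates for fixed $\lambda$}
We work at almost every $s$, and write $\sigma:=\sqrt s$, $\ell:=|\lambda|^{-1/2}$ and $\eps:=\eps(s)$. We have
\begin{equation}\label{eq:wk}
\|\nabla w\|_p\lesssim\frac{\eps\,\sigma^{\frac2p-1}}{\ell+\sigma}\andf\|k\|_p\lesssim\frac{\eps\,\sigma^{\frac2p-1}}{(\ell+\sigma)^2}\cdotp
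\end{equation}
Indeed, if $\ell\ge\sigma$, it suffices to apply \eqref{eq:res} to $w$. If $\ell\le\sigma$, we apply it to \eqref{eq:k}, which gives $\|k\|_p+\ell\|\nabla k\|_p\lesssim\|\dot u\|_p$, and we use $\nabla w=\nabla u+\lambda^{-1}\nabla k$ and \eqref{eq:ur}.

Let $r$ be defined by $1/r+1/p=1/2$. By \eqref{eq:ur}, $\|u\|_r\lesssim\eps\sigma^{-2/p}$ and $\|u\|_\infty\lesssim\eps\sigma^{-1}$. Hence \eqref{eq:res} and \eqref{eq:GN1} yield
\begin{align}
\|\nabla y^1\|_\infty&\lesssim\ell^{-1-\frac2p}\|u\|_\infty\|\nabla w\|_p\lesssim\frac{\eps^2\,\ell^{-1-\frac2p}\sigma^{\frac2p-2}}{\ell+\sigma},\label{eq:y1}\\
\|\nabla y^1\|_2&\lesssim\ell^{-1}\|u\|_r\|\nabla w\|_p\lesssim\frac{\eps^2}{\ell\sigma(\ell+\sigma)}\cdotp\label{eq:y1b}
\end{align}
Testing the equation for $y^2$ with $\overline{y^2}$ and using \eqref{eq:coer} gives $\ell^{-1}\|y^2\|_2+\|\nabla y^2\|_2\lesssim\|u\|_r\|k\|_p$. In the torus, $\int\rho y^2dx=0$. So \eqref{eq:GN1} applies in all cases, and
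\begin{equation}\label{eq:y2}
\|\nabla y^2\|_2\lesssim\frac{\eps^2}{\sigma(\ell+\sigma)^2},\qquad\|\lambda y^2\|_p\lesssim\frac{\eps^2\,\ell^{\frac2p-2}}{\sigma(\ell+\sigma)^2}\cdotp
\end{equation}

\subsubsection{Estimates for the convective derivative}
The above bounds depend on $\ell$ through factors $\ell^{-\beta}(\ell+\sigma)^{-\gamma}$ with $\beta,\gamma\ge0$. On $\Gamma_h$, such a factor is at most $|\lambda h|^{(\beta+\gamma)/2}$ times its value at $\ell=\sqrt h$. \emph{From now on, we set $\ell:=\sqrt h$.} By \eqref{eq:contour}, the bounds on $k$, $y^1$, $y^2$ and $\lambda y^2$ in \eqref{eq:wk}--\eqref{eq:y2} then hold for, respectively,
$$K,\qquad Y^1:=\langle y^1\rangle_h,\qquad Y^2:=\langle y^2\rangle_h\andf g:=-\rho\langle\lambda y^2\rangle_h .$$
In particular, as $\ell+\sigma\simeq\sqrt T$,
\begin{equation}\label{eq:dW2}
\|\nabla\d_sW\|_2\lesssim\eps^2(shT)^{-1/2}.
\end{equation}

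Next, we write
$$(\d_s+u\cdot\nabla)DW=DY^1+Z\with Z:=DY^2+u\cdot\nabla DW .$$
Since $\|\nabla^2W\|_p\lesssim\|K\|_p$, we have
$$\|Z\|_2\lesssim\|\nabla Y^2\|_2+\|u\|_r\|K\|_p\lesssim\frac{\eps^2}{\sigma(\ell+\sigma)^2}\cdotp$$
Observe that $K=S_{\rho(s)}(h/2)\langle k\rangle_{h/2}$, and that $\int\rho K\,dx=0$ in the torus. Thus \eqref{eq:res}, \eqref{eq:GN1}, \eqref{eq:wk} and \eqref{eq:ur} give
$$\|K\|_{2p}\lesssim\frac{\eps\,\ell^{-\frac1p}\sigma^{\frac2p-1}}{(\ell+\sigma)^2}\andf\|\nabla u\|_{2p}\lesssim\eps\,\sigma^{\frac1p-2}.$$
By \eqref{eq:y}, $-\Delta Y^2$ is equal to $g+\d_j(u_j\rho K)$ up to a gradient. So Lemma \ref{l:comm} applies with $F=\rho K$, and
$$\|\nabla Z\|_p\lesssim\frac{\eps^2}{(\ell+\sigma)^2}\Bigl(\ell^{\frac2p-2}\sigma^{-1}+\ell^{-\frac1p}\sigma^{\frac3p-3}\Bigr).$$
If $\Omega\ne\R^2$, then $Z$ has mean zero. Hence \eqref{eq:GN2} is available in all cases. Combining it with \eqref{eq:y1} and setting $\nu:=\sigma/\ell$, we obtain
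$$\|DY^1\|_\infty+\|Z\|_\infty\lesssim\frac{\eps^2}{\sigma^4}\Bigl(\nu^{1+\frac2p}\min(1,\nu)+\bigl(\nu+\nu^{\frac3p-1}\bigr)\min(1,\nu)^2\Bigr).$$
The last factor is $\lesssim\nu^{1+2/p}$ if $\nu\ge1$, and $\lesssim\nu^{1+3/p}$ if $\nu\le1$. In other words,
\begin{equation}\label{eq:dW}
\|(\d_s+u\cdot\nabla)DW\|_\infty\lesssim\eps(s)^2s^{-2}\kappa(h/s).
\end{equation}

\subsubsection{Integrating along the trajectories}
By \eqref{eq:res}, $W\in L^\infty_{loc}((0,T);H^2)$. Hence $DW$ is in $H^1((s_1,s_2)\times\Omega)$ whenever $0<s_1<s_2<T$. On that set, the map $(s,x)\mapsto(s,X_{s,s_1}(x))$ is bi-Lipschitz. The chain rule and \eqref{eq:dW} thus show that
\begin{equation}\label{eq:diff}
DW(s_2)\circ X_{s_2}-DW(s_1)\circ X_{s_1}
\end{equation}
is bounded in $L^\infty$ by the right-hand side of \eqref{eq:p1}.

It remains to identify the ends of the path. By the spectral theorem and \eqref{eq:domain}, $\|W(s)-u(s)\|_V\lesssim(h+\sqrt h)\|\nabla^2u(s)\|_2$. So $W(s)\to u(T)$ in $V$ as $s\to T$. As $s\to0$, we have $\cM(s)\to\cM(0)$ in norm. We also have $(\rho u)(s)\to\rho_0u_0$ in $V'$, since the momentum equation gives $(\rho u)_t\in L^2(\R_+;V')$. By \eqref{eq:w} and dominated convergence on a fixed contour, $W(s)\to U(T)$ in $V$.

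The maps $X_s$ preserve the measure, and they depend continuously on $s\in[0,T]$ for the uniform distance. Therefore \eqref{eq:diff} tends to $Du(T)\circ X_T-DU(T)$ in $L^2$ as $s_1\to0$ and $s_2\to T$. This proves \eqref{eq:p1}. Integrating \eqref{eq:dW2} proves \eqref{eq:p2}. \qed

\subsection{The proof of Theorem \ref{thm:2}}

As $X_t$ is a homeomorphism, \eqref{eq:main} implies that
\begin{equation}\label{eq:norms}
\int_0^\infty\bigl|\,\|\nabla u(t)\|_\infty-\|\nabla U(t)\|_\infty\bigr|\,dt\le C\cE .
\end{equation}
This gives the equivalence and the first inequality. Since $\nabla u(t)\in\cC_b$ for a.e. $t$, Property \eqref{eq:Lip} means that $\nabla u\in L^1(\R_+;\cC_b)$, and the statement on the flow follows.

For $t>0$, the shifted pair $(\rho,u)(t+\cdot)$ is an immediately strong solution, and the corresponding quantity \eqref{eq:E} is at most $\cE$. Applying \eqref{eq:norms} to it yields $[u(t)]_{\rho(t)}\le\int_t^\infty\|\nabla u\|_\infty\,d\tau+C\cE$, whence \eqref{eq:prop}. \qed

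\subsection{The proof of Theorem \ref{thm:flow}}

The matrix $\Psi(t):=(DX_{t,1})\circ X_1$ solves
$$\d_t\Psi=(DU+H)\Psi,\qquad\Psi(1)=\Id,$$
where $H(t):=Du(t)\circ X_t-DU(t)$ is in $L^1(\R_+;\cC_b)$ by Theorem \ref{thm:1}. Both $\Phi$ and $\Psi$ are $2\times2$ matrices with determinant $1$, so they have the same norm as their inverses. The matrix $\Theta:=\Phi^{-1}\Psi$ satisfies
$$\d_t\Theta=(\Phi^{-1}H\Phi)\,\Theta=\Theta\,(\Psi^{-1}H\Psi).$$
If one of $\Phi$, $\Psi$ is bounded on $I\times\Omega$, then Gronwall's lemma shows that $\Theta$ is bounded there and converges uniformly as $t\to0$. Hence $\Phi$ is bounded, or converges uniformly as $t\to0$, if and only if the same is true of $\Psi$.

If $\Psi$ is bounded, then so is $DX_{t,s}=(\Psi(t)\Psi(s)^{-1})\circ X_s^{-1}$ for $s,t\in I$. Letting $s$ or $t$ tend to $0$ shows that the maps $X_t$ and their inverses are uniformly Lipschitz. The converse follows from $X_{t,1}=X_t\circ X_1^{-1}$.

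If $\Psi(t)$ tends uniformly to some $\Psi_0$, then $X_1^{-1}=\lim_{t\to0}X_{t,1}$ is $C^1$ with Jacobian determinant $1$, and $DX_t=\Psi(t)\Psi_0^{-1}$ belongs to $\cC([0,1];\cC_b)$. The converse follows from $\Psi(t)=DX_t(DX_1)^{-1}$. \qed

\section{The admissible initial velocities}\label{s:data}

This section is devoted to the proof of Theorem \ref{thm:3}. We shall use twice the uniform boundedness principle in the following form: a lower semicontinuous seminorm which is finite everywhere on a Banach space is bounded. We fix a small disc $\D$ with $\overline\D\subset\Omega$, take its center as the origin, and write $\nabla^\perp:=(-\d_2,\d_1)$.

\subsection{The Lorentz space}

The quantity $[f]_a$ makes sense for all $f\in L^2$. If $|f|\le1_E$, then \eqref{eq:grad} with $m=p$ and $m=p'$ gives
$$[f]_a\lesssim\int_0^{|E|}t^{-\frac12-\frac1p}|E|^{\frac1p}\,dt+\int_{|E|}^\infty t^{-\frac12-\frac1{p'}}|E|^{\frac1{p'}}\,dt\lesssim|E|^{1/2}.$$
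Writing $z=\int_0^\infty\frac z{|z|}1_{\{|z|>\beta\}}\,d\beta$, we get
$$[z]_a\lesssim\int_0^\infty|\{|z|>\beta\}|^{1/2}\,d\beta\simeq\|z\|_{L^{2,1}},$$
which is (1).

\subsection{The interpolation space}

In \eqref{eq:atoms}, the norms are understood as in \cite[Section 3]{D}. The $\dot H^\alpha$ norm of a divergence free field is obtained by complex interpolation between $\|z\|_2$ and $\|\nabla z\|_2$, and the $\dot H^{-\alpha}$ norm by duality against such fields. In the torus we work modulo constants, and choose the representative with $\int az\,dx=0$, so that $L_a$ is injective in all cases. By \eqref{eq:domain},
$$\|z\|_{\dot H^\alpha}\simeq\|L_a^{\alpha/2}z\|_2\andf\|\cP(az)\|_{\dot H^{-\alpha}}\simeq\|L_a^{-\alpha/2}z\|_2 .$$

\subsubsection{An equivalent norm}
Let $b:=2^{1/\alpha}$, and let $E_n$ be the spectral projector of $L_a$ on $[b^n,b^{n+1})$. Denote by $c_j$ the general term of \eqref{eq:atoms}, with $a$ in place of $\rho_0$. For any decomposition of $z$, we have $\|E_nz_j\|_2\lesssim2^{-|n-j|/2}c_j$. For the choice $z_j=E_jz$, we have $c_j\simeq\|E_jz\|_2$. Hence
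\begin{equation}\label{eq:star}
\|z\|_{\wt B^{0,\alpha}_{a,1}}\simeq\sum_{n\in\Z}\|E_nz\|_2\simeq\|z\|_*:=\int_0^\infty t^{-1/2}\|\nabla S_a(t)z\|_2\,dt .
\end{equation}
The second equivalence holds because $\|E_nz\|_*\lesssim\|E_nz\|_2$, while $\|E_nz\|_2\lesssim\sqrt t\,\|\nabla S_a(t)z\|_2$ for $t\in[b^{-n},b^{1-n}]$. So the space does not depend on $\alpha$.

By \eqref{eq:grad} with $m=p$ and $m=2$, and by \eqref{eq:GN1},
$$\|\nabla S_a(t)E_nz\|_\infty\lesssim t^{-1}\min\bigl((tb^n)^{\frac12-\frac1p},e^{-tb^n/2}\bigr)\|E_nz\|_2 .$$
Integrating in $t$ and summing over $n$ gives $\wt B^{0,\alpha}_{a,1}\subset\cL_a$.

\subsubsection{The inclusion is strict}
Consider the Banach space of bounded divergence free fields supported in $\overline\D$. By (1), it is contained in $\cL_a$. Suppose that $\|\cdot\|_*$ is finite on it. This seminorm is lower semicontinuous by Fatou's lemma, so $\|z\|_*\le M\|z\|_\infty$ for some $M$.

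Let $O\subset\D$ be open, and take $g\in\cC_c^\infty(O)$ with $|g|\le1$ and $\|g\|_2^2\ge|O|/2$. The fields
\begin{equation}\label{eq:osc}
z^n:=\nabla^\perp\bigl(n^{-1}g\sin nx_1\bigr)=g\cos(nx_1)\,e_2+\mathcal O(n^{-1})
\end{equation}
are bounded by $2$ for large $n$, and tend weakly to $0$ in $L^2$. By \eqref{eq:star}, $\liminf\|z^n\|_*\ge c|O|^{1/2}$, with $c>0$ independent of $O$. By compactness, $az^n\to0$ in $V'$, and thus $\|\nabla S_a(t)z^n\|_2\to0$ for all $t>0$. For any $z$ in our Banach space, the triangle inequality gives
$$\|z+z^n\|_*\ge\|z\|_*+\|z^n\|_*-2\int_0^\infty t^{-\frac12}\min\bigl(\|\nabla S_a(t)z\|_2,\|\nabla S_a(t)z^n\|_2\bigr)dt,$$
and the last integral tends to $0$ by dominated convergence.

Apply this successively to $J$ disjoint sectors $O$ of $\D$ with area $|\D|/J$. We obtain a field $z$ with $\|z\|_\infty\le2$ and $\|z\|_*\ge\frac c2\sqrt{J|\D|}$. This is absurd for large $J$.

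\subsubsection{The bound on the second derivatives}
Take $a=\rho_0$. If $\|u_0\|_*<\infty$, then \eqref{eq:L2comp} shows that $t^{-1/2}\|\nabla u(t)\|_2$ is integrable. The classical $H^1$ estimate, obtained by testing the momentum equation with $u_t$ (see \cite[(3.3)]{D}), reads $\int_t^\infty\|\nabla^2u\|_2^2\,d\tau\le C_0\|\nabla u(t)\|_2^2$. Hence
$$\int_t^{2t}\|\nabla^2u\|_2\,d\tau\le C_0\sqrt t\,\|\nabla u(t)\|_2 .$$
Integrating against $dt/t$ gives $\nabla^2u\in L^1(\R_+;L^2)$.

Conversely, for $t\in[b^{-n},b^{1-n}]$, we deduce from \eqref{eq:domain} that
$$\|E_nu_0\|_2\lesssim\|E_nU(t)\|_2\lesssim t\|\nabla^2u(t)\|_2+\sqrt t\,\|\nabla(u-U)(t)\|_2 .$$
Integrating against $dt/t$, summing over $n$ and using \eqref{eq:L2comp}, we get $\|u_0\|_*\lesssim\|\nabla^2u\|_{L^1(\R_+;L^2)}+\cE$. This completes the proof of (2).

\subsection{Densities with summable oscillation}

Here $\Omega=\R^2$, $z\in L^2_\sigma$ and $U(t):=S_a(t)z$. For $r\in2^\Z$, set
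$$\wt\omega(r):=\sum_{n\in\Z}2^{-|n|}\omega(2^nr)\andf I_r:=[\rho_*r^2,4\rho^*r^2].$$
The series $\sum_r\wt\omega(r)$ converges, and the intervals $I_r$ cover $(0,\infty)$ with bounded overlap. Fix $x_0$ and $r$, and let $c$ be the mean of $a$ on $B(x_0,r)$. We claim that
\begin{equation}\label{eq:freeze}
|\nabla U(t,x_0)-\nabla e^{t\Delta/c}z(x_0)|\lesssim r^{-2}\,\wt\omega(r)\|z\|_2,\qquad t\in I_r .
\end{equation}

With $b:=1-a/c$, Duhamel's formula reads
$$\nabla U(t)-\nabla e^{t\Delta/c}z=\lim_{\delta\to0}\int_\delta^t\mathcal K_{t-\tau}*(b\,U_\tau(\tau))\,d\tau,$$
where $\mathcal K_h$ is the kernel of $\nabla e^{h\Delta/c}\cP$. It satisfies the classical Oseen bound
$$|\mathcal K_h(x)|+h|\d_h\mathcal K_h(x)|\lesssim(\sqrt h+|x|)^{-3}.$$
On $(\delta,t/2)$, we integrate by parts in $\tau$ and use $\|U\|_2\lesssim\|z\|_2$. On $(t/2,t)$, we use
$$\|U_\tau\|_\infty\lesssim\|U_\tau\|_2^{1/2}\|\nabla^2U_\tau\|_2^{1/2}\lesssim r^{-3}\|z\|_2,$$
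which follows from \eqref{eq:domain}. So the left-hand side of \eqref{eq:freeze} is at most $C\|z\|_2$ times
\begin{equation}\label{eq:two}
\Bigl\|\frac{b}{(r+|\cdot-x_0|)^3}\Bigr\|_2+r^{-3}\int_{\R^2}\min\Bigl(\frac1{|x-x_0|},\frac{r^2}{|x-x_0|^3}\Bigr)|b(x)|\,dx .
\end{equation}
Comparing the means of $a$ on successive discs, we see that the quadratic mean $\beta_n$ of $b$ on $B(x_0,2^nr)$ is $\lesssim\sum_i\omega(2^ir)$, the sum being over the integers $i$ between $0$ and $n$. A decomposition into dyadic annuli bounds \eqref{eq:two} by $Cr^{-2}\sum_n2^{-|n|}\beta_n\lesssim r^{-2}\wt\omega(r)$. This proves \eqref{eq:freeze}.

Since $\|\nabla e^{t\Delta/c}z\|_\infty\le\|\nabla e^{t\Delta/\rho^*}z\|_\infty$, it follows that $L^2_\sigma\cap\dot B^{-1}_{\infty,1}\subset\cL_a$. Conversely, integrate $\nabla U(t,x_0)-\nabla e^{t\Delta/c}z(x_0)$ over $[cr^2,4cr^2]\subset I_r$, and take the supremum over $x_0$. We get
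$$\Bigl\|\int_{r^2}^{4r^2}\nabla e^{\tau\Delta}z\,d\tau\Bigr\|_\infty\lesssim\int_{I_r}\|\nabla U\|_\infty\,dt+\wt\omega(r)\|z\|_2 .$$
The symbol $\int_1^4e^{-\tau|\xi|^2}d\tau$ is smooth and positive. Hence, for $r=2^{-j}$, the left-hand side is $\gtrsim2^{-j}\|\dot\Delta_jz\|_\infty$, where $\dot\Delta_j$ are the Littlewood-Paley blocks. Summing over $j$ gives $\cL_a\subset\dot B^{-1}_{\infty,1}$.

For the last assertion of (3), we may assume by embedding that $m\ge2$. Bernstein's inequalities then give
$$\omega(2^{-j})\lesssim\sum_{i\in\Z}2^{-2|i-j|/m}\,2^{2i/m}\|\dot\Delta_ia\|_m,$$
which is summable in $j$.

\subsection{A counterexample in $\dot B^0_{2,1}$}

Let $\mathcal D:=\{a\in\cC_b:\inf a>0\}$, an open subset of $\cC_b$. Let $\mathcal X$ be the Banach space of divergence free fields of $\dot B^0_{2,1}(\R^2)$ supported in $\overline\D$. For $f\in L^2$, set
$$\cN_a(f):=\sup_{0<t<1}\Bigl|\int_t^1\d_1(S_a(\tau)f)_1(0)\,d\tau\Bigr|\le[f]_a .$$

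\subsubsection{Lower semicontinuity}
Assume that $\rho_*\le a_n\le\rho^*$, that $a_n\to a$ weakly $*$ in $L^\infty$, and that $a_nf_n\to af$ weakly in $L^2$. We claim that
\begin{equation}\label{eq:lsc}
\cN_a(f)\le\liminf\cN_{a_n}(f_n).
\end{equation}
For fixed $\lambda$, the sequence $R_{a_n}(\lambda)f_n$ is bounded in $V$, hence relatively compact in $L^2_{loc}$. Passing to the limit in the weak formulation shows that it tends weakly to $R_a(\lambda)f$. By the contour formula, $S_{a_n}(\tau)f_n$ tends weakly to $S_a(\tau)f$. By Lemma \ref{l:res}, this sequence is bounded in $W^{2,p}$, uniformly for $\tau\in[t,1]$. So the gradients converge pointwise and boundedly, and \eqref{eq:lsc} follows.

\subsubsection{The category argument}
By \eqref{eq:lsc}, the sets
$$\mathcal F_J:=\{a\in\mathcal D:\ \cN_a(z)\le J\|z\|_{\dot B^0_{2,1}}\ \hbox{ for all }z\in\mathcal X\},\qquad J\ge1,$$
are closed in $\mathcal D$. If $a$ belongs to none of them, then $\cN_a(z)=\infty$ for some $z\in\mathcal X$, by uniform boundedness. By Baire's theorem, it thus suffices to show that each $\mathcal F_J$ has empty interior.

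Suppose that $a$ is an interior point. Take $\varphi\in\cC_c^\infty(\Omega)$ equal to $1$ on $\D$ and supported near $\overline\D$. For some $\eta>0$, all the functions $a_n:=a+2\eta\varphi\cos nx_1$ are in $\mathcal F_J$, with a common positive lower bound. Let $g\in\cC_c^\infty(\D)$, and define $z^n$ by \eqref{eq:osc}. Then
$$\limsup\|z^n\|_{\dot B^0_{2,1}}\lesssim\limsup\|z^n\|_{\dot H^{-1}}^{1/2}\|z^n\|_{\dot H^1}^{1/2}\lesssim\|g\|_2 .$$
The two oscillations resonate: $a_n\to a$ and $a_nz^n\to\eta ge_2$ weakly. So \eqref{eq:lsc} gives $\cN_a(ge_2/a)\lesssim J\eta^{-1}\|g\|_2$. Exchanging the roles of the coordinates, we conclude that, for some $M$,
$$\cN_a(G/a)\le M\|G\|_2\quad\hbox{for all }G\in\cC^\infty_c(\D;\R^2).$$

Take $G=-\Delta\psi$ with $\psi=\nabla^\perp\chi$ and $\chi\in\cC_c^\infty(\D)$. Then $\Pi_a(G/a)=L_a\psi$, and so
$$\int_t^1S_a(\tau)(G/a)\,d\tau=S_a(t)\psi-S_a(1)\psi .$$
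By \eqref{eq:grad} with $m=p$, the gradient of the left-hand side converges uniformly as $t\to0$. Its limit is $\nabla\psi-\nabla S_a(1)\psi$. Using \eqref{eq:grad} with $m=2$ for the last term, we end up with
$$|\d_1\d_2\chi(0)|\le M'\|\chi\|_{H^3}\quad\hbox{for all }\chi\in\cC_c^\infty(\D).$$
This is false. Indeed, let $\chi_0\in\cC_c^\infty(\D)$ be the product of $x_1x_2$ by a radial function equal to $1$ near $0$. Since $\nabla^3\chi_0$ is supported in an annulus, the functions
\begin{equation}\label{eq:chi}
\chi_N(x):=\sum_{n=1}^Nn^{-1}4^{-n}\chi_0(2^nx)
\end{equation}
are bounded in $H^3$, whereas $\d_1\d_2\chi_N(0)\to\infty$. This completes the proof of Theorem \ref{thm:3}. \qed

\begin{remark}
If $\Omega=\R^2$, the above proof works unchanged within the class of densities that are even in $x_1$ and in $x_2$, and of fields that commute with the two coordinate reflections. Then $DU(t,0)$ is diagonal, and $\cN_a(z)=\infty$ means that $\Phi(t,0)$ is unbounded on $(0,1]$. By Theorem \ref{thm:flow}, there are thus continuous densities arbitrarily close to $1$, and velocities in $\dot B^0_{2,1}$, for which the flow is not uniformly bi-Lipschitz on $(0,1]$.
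\end{remark}

\begin{remark}\label{r:sharp}
Let $\chi$ be the limit of \eqref{eq:chi}, $\psi:=\nabla^\perp\chi$ and $z:=-\Delta\psi$. Near the origin, $|z(x)|\le M|x|^{-1}|\log|x||^{-1}$, so that $z\in L^{2,m}$ for all $m>1$. For $a\equiv1$, the field $\int_0^1S_a(t)z\,dt=\psi-S_a(1)\psi$ has an unbounded gradient. Hence $L^{2,1}$ cannot be replaced by $L^{2,m}$ in Theorem \ref{thm:3}.
\end{remark}

\section{Appendix}

We first recall the Gagliardo-Nirenberg inequalities. Assume that $\Omega=\R^2$, or that $\Omega$ is a bounded domain and $f|_{\d\Omega}=0$, or that $\int_\Omega af\,dx=0$ for some $a$ with $\rho_*\le a\le\rho^*$. Then, for all $\ell>0$,
\begin{align}
\|f\|_r&\lesssim\ell^{\frac2r-\frac2m}\bigl(\|f\|_m+\ell\|\nabla f\|_m\bigr),&&1<m\le r\le\infty,\quad\tfrac2m-\tfrac2r<1,\label{eq:GN1}\\
\|f\|_\infty&\lesssim\ell^{-1}\|f\|_2+\ell^{1-\frac2m}\|\nabla f\|_m,&&2<m<\infty.\label{eq:GN2}
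\end{align}
If $\Omega\ne\R^2$, the case $\ell\ge1$ follows from the case $\ell=1$ and Poincar\'e's inequality. These inequalities always apply to $f=\nabla v$ with $v\in V$, and we also have
\begin{equation}\label{eq:GN3}
\ell\|\nabla v\|_m\lesssim\|v\|_m+\ell^2\|\nabla^2v\|_m .
\end{equation}

Next, let $1<m<\infty$. If $\nabla v\in L^2$, $v|_{\d\Omega}=0$, $-\Delta v+\nabla q=f$ and $\div v=g$, then
\begin{equation}\label{eq:stokes}
\|(\nabla^2v,\nabla q)\|_m\lesssim\|f\|_m+\|\nabla g\|_m .
\end{equation}
For a constant density, we have the resolvent estimate
\begin{equation}\label{eq:resconst}
\|R_{\rho^*}(\lambda)f\|_m\lesssim\|f\|_m,\qquad|\arg\lambda|\le3\pi/4 .
\end{equation}
For bounded $C^2$ domains, see \cite[Chap. IV]{Galdi} and \cite{FS}. In $\R^2$ and $\T^2$, both estimates follow from the Fourier multiplier theorem.

\medbreak
We finally check the properties of immediately strong solutions quoted in Section \ref{s:results}. Such a solution is in $H^1_{loc}((0,\infty);V)$, so the energy equality holds between positive times. As $t\to0$, $\rho(t)$ and $\cP(\rho u)(t)$ tend weakly to their initial values. Expanding $\int\rho|u(t)-u_0|^2dx$ and using the energy inequality shows that $u(t)\to u_0$ in $L^2$. Hence $u\in\cC(\R_+;L^2)$, and the energy equality holds from time $0$.

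The following proof of uniqueness is that of \cite{HSWZ}. We include it in order to cover our three types of domains. Let $(\rho,u)$ and $(\bar\rho,\bar u)$ be immediately strong solutions with the same data. The constants may now depend on the quantities \eqref{eq:E} of both. The differences $\delta\rho:=\rho-\bar\rho$ and $v:=u-\bar u$ satisfy
$$\delta\rho_t+\div(\delta\rho\,\bar u)=-\div(\rho v),\qquad\rho(v_t+u\cdot\nabla v)-\Delta v+\nabla q=-\delta\rho\,\dot{\bar u}-\rho v\cdot\nabla\bar u,$$
with $\dot{\bar u}:=\bar u_t+\bar u\cdot\nabla\bar u$. Let $\bar X$ be the flow of $\bar u$, and $\varphi\in L^1\cap W^{1,4/3}_0$. Test the first equation on $(s,t)$ with $\tau\mapsto\varphi\circ\bar X_{t,\tau}$, and use \eqref{eq:flow}. The term at time $s$ is $\mathcal O(s^{1/2})$, since $\delta\rho(s)$ is the divergence of a field with $L^4$ norm $\mathcal O(s^{3/4})$. Letting $s\to0$, we get
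$$\Bigl|\int_\Omega\delta\rho(t)\varphi\,dx\Bigr|\lesssim t\,H(t)\|\nabla\varphi\|_{4/3}\with H(t):=\int_0^1\tau^{-1/4}\|v(t\tau)\|_4\,d\tau .$$
Let $T\le1$ and $N:=\|v\|_{L^\infty(0,T;L^2)}+\|\nabla v\|_{L^2(0,T;L^2)}$. The inequalities of Minkowski, H\"older and Ladyzhenskaya give
$$\|H\|_{L^4(0,T)}+\|t^{1/4}H\|_{L^\infty(0,T)}\lesssim\|v\|_{L^4(0,T;L^4)}\lesssim N .$$
Now test the second equation with $v$, and choose $\varphi=\dot{\bar u}\cdot v$. Since $\|\nabla\varphi\|_{4/3}\le\|\nabla\dot{\bar u}\|_2\|v\|_4+\|\dot{\bar u}\|_4\|\nabla v\|_2$, we obtain
$$N^2\lesssim N^2\Bigl(\|(\nabla\bar u,t\nabla\dot{\bar u})\|_{L^2(0,T;L^2)}+\|t^{3/4}\dot{\bar u}\|_{L^2(0,T;L^4)}\Bigr).$$
By \eqref{eq:E} and \eqref{eq:GN1}, the last factor tends to $0$ with $T$. So $v$, and then $\delta\rho$, vanish for small time. The argument may be restarted at any time up to which the solutions coincide, which gives uniqueness on $\R_+$.

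\end{document}
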